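# The Size of an Ideal in a Regular Ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** The size of an ideal $I$ of a Noetherian ring $R$ is the exponent of growth of the $I$-quasilength of $R/I^t$. We prove that, if $R$ is regular, then the size of $I$ is the largest height of a minimal prime of $I$. This settles the size-equals-height conjecture [6, Conj. 4.2], and also its nonlocal form. There is no restriction on the characteristic; the main case is that of a ramified regular local ring. The proof covers a prime of height $h$, approximately and over a finite free extension, by boundedly many ideals with $h$ generators. The approximations are built from Witt vectors.

## 1. Introduction

Hochster and Huneke [4] introduced quasilength as a substitute for length. If a finite module $M$ is killed by a power of an ideal $I$, then its quasilength $L_I(M)$ is the least length of a filtration whose factors are cyclic and killed by $I$. Jiang used it to define the *size* of $I$:
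$$\operatorname{size}(I):=\inf\{\,\sigma\ge0 : L_I(R/I^t)=O(t^\sigma)\,\}.$$
The size lies between the superheight and the arithmetic rank, and both bounds can be strict [6]. Conjecture 4.2 of [6] says that, in a regular local ring, the size of a prime is its height. It was known for primes of dimension one, and the first open case was height two in dimension four. The same paper asks whether the ring need be local. Here we prove the following theorem.

**Theorem (7.1).** *If $I$ is a proper ideal of a regular Noetherian ring, then $\operatorname{size}(I)$ is the largest height of a minimal prime of $I$.*

The theorem is a quantitative form of Serre's dimension inequality [12, Ch. V]. Indeed, let $h$ be that largest height. Then, for every $\varepsilon>0$, there is a constant $C$ such that, for all modules $M$ and all $t\ge1$,
$$\operatorname{length}(M/I^tM)\le Ct^{h+\varepsilon}\operatorname{length}(M/IM).$$

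Section 2 treats the formal properties of quasilength. Section 3 introduces covers, and shows that they bound the size. Sections 4 and 5 prepare the two tools, splitting algebras and Witt vectors. Section 6, the heart of the paper, constructs the covers. Section 7 proves the theorem and discusses earlier work.

Here is the idea in more detail. If $P$ has $h$ generators, then the monomials in them filter $R/P^t$ in $O(t^h)$ steps. Next, let $P$ be a prime of height $h$ in $k[[y,z_1,\dots,z_h]]$ whose quotient is finite over $k[[y]]$. After a finite extension of $k[[y]]$, the locus of $P$ splits into sections $z=a$, and each section has $h$ equations. Size is unchanged by finite free extensions, and the size of a union is at most the largest size of a piece. So the conjecture follows for such a ring.

A ramified ring has the form $V[[y,z_1,\dots,z_h]]/(p-f)$ with $V=W(k)$, and the same method now gives $h+1$ equations. To save one, we look for sections $z=a$ that meet the hypersurface $p=f$ only along the locus of $P$. That is a lifting problem, and we do not solve it exactly. We solve it modulo $p^N$, over a finite free extension whose rank grows with $N$. The point is that the *number* of sections is independent of $N$.

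Finite precision is enough. Indeed, the conditions we impose on the sections survive raising to powers. So a single extension gives an efficient passage from $R/P^{Ts}$ to $R/P^{cs}$ for all large $s$, with $c$ independent of $T$. We iterate this passage and then let $T$ grow. The rank of the extension enters only once, as a constant factor.

Rings are commutative. They are Noetherian, except for the perfect rings of Sections 5 and 6 and the rings built from them. A finite free algebra has positive rank.

## 2. Quasilength

**(2.1) Setup.** Let $I$ and $J$ be ideals of a ring $R$. Set $L_I(M):=\infty$ if $M$ has no finite filtration with cyclic factors killed by $I$. The following facts come straight from the definition.

(a) $L_I$ is subadditive in short exact sequences, and does not increase on passing to a quotient. So it is subadditive on sums of submodules.

(b) $L_I(M)\le L_J(M)L_I(R/J)$. In particular, $L_I\le L_J$ if $I\subseteq J$.

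(c) For any $R$-algebra $R'$, we have $\operatorname{size}(IR')\le\operatorname{size}(I)$.

(d) If $R'$ is free of rank $b$ over $R$, and $M$ is an $R'$-module, then $L_I(M)\le bL_{IR'}(M)$.

**(2.2) Lemma.** *(1) Let $\mathfrak b_1,\dots,\mathfrak b_K$ be ideals, each with at most $m$ generators, where $m\ge1$. If their product lies in $\mathfrak a$, then $R/\mathfrak a$ has a filtration with at most $Km^K$ cyclic factors, each killed by some $\mathfrak b_i$.*

*(2) Let $P_1,\dots,P_K$ be ideals containing $I$ such that $(P_1\cdots P_K)^c\subseteq I$ for some $c$. Then $\operatorname{size}(I)\le\max\operatorname{size}(P_i)$.*

**Proof.** The module $\mathfrak b_1\cdots\mathfrak b_{i-1}/\mathfrak b_1\cdots\mathfrak b_i$ has at most $m^{i-1}$ generators, and $\mathfrak b_i$ kills it. So (1) holds.

For (2), fix $m$ generators of each $P_i$, and let $\mathfrak b_i$ be generated by their $ct$-th powers. Then $\prod\mathfrak b_i\subseteq I^t$ and $\mathfrak b_i\supseteq P_i^{mct}$. So (1) yields $L_I(R/I^t)\le Km^K\max L_{P_i}(R/P_i^{mct})$. ∎

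**(2.3) Lemma.** *Let $\Delta\in R$. If $L_{\Delta I}(M)\le L$, then $M$ has a submodule $M'$ containing $\Delta^LM$ such that $L_I(M')\le L$.*

**Proof.** Choose generators $g_1,\dots,g_L$ of $M$ with $\Delta Ig_j\subseteq\sum_{i<j}Rg_i$. Set $g_j':=\Delta^jg_j$. Then $Ig'_j\subseteq\sum_{i<j}Rg'_i$. Let $M'$ be the span of the $g_j'$. ∎

**(2.4) Proposition (Descent).** *Let $R'$ be a finite free $R$-algebra, and $u\in R'$. If $\operatorname{Spec}R'_u\to\operatorname{Spec}R$ is surjective, then $\operatorname{size}(I)=\operatorname{size}(IR'_u)$. In particular, if $u_1,\dots,u_r$ generate the unit ideal of $R$, then $\operatorname{size}(I)=\max\operatorname{size}(IR_{u_i})$.*

**Proof.** Let $b$ be the rank. Set $M:=R'/I^tR'$ and $L:=L_{IR'_u}(M_u)$. Clearing denominators gives $g_1,\dots,g_L\in M$ and an exponent $a$ such that
$$u^aIg_j\subseteq\textstyle\sum_{i<j}R'g_i\quad\text{and}\quad u^aM\subseteq\sum_iR'g_i.$$
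By (2.3), there is a submodule $M'$ with $L_{IR'}(M')\le L$ that contains $u^{a'}M$ for some $a'\ge1$.

The $b$ coordinates of $u^{a'}$ generate the unit ideal of $R$. Otherwise $u^{a'}\in\mathfrak mR'$ for some maximal ideal $\mathfrak m$, contrary to surjectivity. Hence the coordinate functionals map $(M')^b$ onto $R/I^t$, and so $L_I(R/I^t)\le b^2L$. Together with (2.1)(c), this gives the first assertion. For the second, take $R':=R^r$ and $u:=(u_1,\dots,u_r)$. ∎

## 3. Covers

**(3.1) Setup.** By a *valuation* of a Noetherian ring, we mean a map to a discrete valuation ring, followed by the order function $v$. The value $\infty$ is allowed. On an ideal or a tuple, $v$ denotes the minimum. Recall from [5] that $\mathfrak b$ lies in the integral closure $\overline{\mathfrak a}$ if and only if $v(\mathfrak b)\ge v(\mathfrak a)$ for every $v$. If so, then there is a $c$ such that $\mathfrak b^{s+c}\subseteq\mathfrak a^s$ for all $s$.

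Fix $h\ge0$, and let $I$ and $\mathfrak a$ be ideals of $R$. A *cover of $(I,\mathfrak a)$ of type $(K,U)$* is a family of at most $K$ pairs of ideals $(E_\sigma,J_\sigma)$, where $E_\sigma$ has $h$ generators and $J_\sigma$ has at most $K$, such that
$$\prod_\sigma(E_\sigma^U+J_\sigma)\subseteq\overline{\mathfrak a},\tag{3.1.1}$$
$$I\subseteq E_\sigma+J_\sigma+\mathfrak a\quad\text{for each }\sigma.\tag{3.1.2}$$
Note that (3.1.1) holds if, for each $v$, there is a $\sigma$ with $Uv(E_\sigma)\ge v(\mathfrak a)$ and $v(J_\sigma)\ge v(\mathfrak a)$.

A cover remains a cover if we extend the ring, shrink $I$, or enlarge $\mathfrak a$, $K$ or $U$.

**(3.2) Lemma.** *There is an integer $c$, depending only on $h$ and $K$, such that, if $(I,\mathfrak a)$ has a cover of type $(K,U)$, then*
$$L_{I^{cs}}(R/\mathfrak a^s)\le cU^h\quad\text{for all }s\gg0.$$

**Proof.** Let $\mathfrak b_\sigma$ be generated by the $2Us$-th powers of the generators of $E_\sigma$ and the $2s$-th powers of those of $J_\sigma$. By (3.1.1), we have $\prod\mathfrak b_\sigma\subseteq(\overline{\mathfrak a})^{2s}\subseteq\mathfrak a^s$ for $s\gg0$. So (2.2)(1) filters $R/\mathfrak a^s$ with at most $K(h+K)^K$ cyclic factors, each killed by some $\mathfrak b_\sigma$.

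Say $E_\sigma=(w_1,\dots,w_h)$. The monomials in $w_1^s,\dots,w_h^s$ break such a factor into at most $(2U)^h$ cyclic factors. Each of these is killed by the $w_i^s$, by the $2s$-th powers of the generators of $J_\sigma$, and by $\mathfrak a^s$. So it is killed by $(E_\sigma+J_\sigma+\mathfrak a)^{(h+2K+1)s}$. Now apply (3.1.2). ∎

**(3.3) Proposition.** *Given $h$, $K$, $n$ and $\varepsilon>0$, there are positive integers $T$ and $N$ with the following property. Let $I$ be an ideal of any ring $R$, and let $\Delta_1,\dots,\Delta_n\in R$. Assume that each of the pairs*
$$(\Delta_iI,\ I^T)\quad\text{and}\quad\bigl(I,\ I^T+(\Delta_1^N,\dots,\Delta_n^N)\bigr)$$
*has a cover of type $(K,KT)$. Then $\operatorname{size}(I)\le h+\varepsilon$.*

**Proof.** Take $c$ from (3.2), and set $c':=(n+1)c$. Let $T:=c'T'$ with $T'\ge2$. Set $L:=c(KT)^h$ and $N:=cL$, and let $\mathfrak a:=I^T+(\Delta_1^N,\dots,\Delta_n^N)$.

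Let $s\gg0$, and set $M:=R/I^{Ts}$. By (3.2) and (2.3), there are submodules $M_i\supseteq\Delta_i^{Ns}M$ with $L_{I^{cs}}(M_i)\le L$. The quotient $M/\sum M_i$ is cyclic and killed by $\mathfrak a^{(n+1)s}$. So its $I^{c's}$-quasilength is at most $L$, again by (3.2). Hence, for all large multiples $t$ of $c'$,
$$L_{I^t}(R/I^{T't})\le(n+1)L.$$
Iterate this bound using (2.1)(b). The result is
$$\operatorname{size}(I)\le\log\bigl((n+1)c(Kc'T')^h\bigr)\big/\log T'.$$
The right side tends to $h$ as $T'\to\infty$. ∎

## 4. Sections

**(4.1) (*Towers*).** Let $B$ be a complete local ring. Call a monic polynomial of positive degree *distinguished* if its other coefficients lie in the maximal ideal. A *tower* over $B$ is an algebra obtained by finitely many steps of the form $B\mapsto B[Z]/(F)$ with $F$ distinguished. It is finite free over $B$, complete, and local with the same residue field. Any finite set of distinguished polynomials splits into linear factors over some tower.

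Given an ideal $Q$ of $B[z_1,\dots,z_r]$ and an $r$-tuple $a$ in a $B$-algebra, let $Q(a)$ denote the ideal generated by the values at $a$ of the members of $Q$. Let $(z-a)$ denote the ideal generated by the $z_j-a_j$.

**(4.2) Lemma.** *Assume $B$ is a normal domain. Let $Q$ be a prime of $B[z]$ such that $D:=B[z]/Q$ is a finite extension of $B$, and such that the $z_j$ are nonunits in $D$. Let $\delta$ be the degree of $D$ over $B$. Then there is a tower $B'$ over $B$, and for each minimal prime $\mathfrak r$ of $B'$ there are tuples $a^1,\dots,a^\delta$ in the maximal ideal of $B'$, such that*
$$Q(a^\nu)\subseteq\mathfrak r\quad\text{and}\quad\prod_\nu(z-a^\nu)\subseteq\overline{(Q,\mathfrak r)}\ \text{ in }B'[z].$$

**Proof.** Let $\lambda$ be a tuple of indeterminates, and let $\chi(\lambda,Z)$ be the characteristic polynomial of $\lambda\cdot z$ for the extension of fraction fields. Its coefficients lie in $B$, as $B$ is normal. By the Cayley–Hamilton theorem, the coefficients in $\lambda$ of $\chi(\lambda,\lambda\cdot z)$ lie in $Q$.

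The characteristic polynomial $F_j$ of $z_j$ is distinguished, because $B$ is complete and $z_j$ is a nonunit. Let $B'$ be a tower splitting all the $F_j$.

By flatness, $B\subseteq B'/\mathfrak r$. Over an algebraically closed field containing $B'/\mathfrak r$, we have $\chi=\prod_\nu(Z-\lambda\cdot a^\nu)$, where the $a^\nu$ are zeros of $Q$. Their coordinates are roots of the $F_j$, so they lift to the maximal ideal of $B'$. Hence the coefficients in $\lambda$ of $\prod_\nu\lambda\cdot(z-a^\nu)$ lie in $(Q,\mathfrak r)$. Gauss's lemma, applied at each valuation, gives the second inclusion. ∎

## 5. Witt vectors

**(5.1) Setup.** Let $k$ be an algebraically closed field of characteristic $p>0$. Set $V:=W(k)$ and $A:=V[[y_1,\dots,y_d]]$. Let $\phi$ be the lift of Frobenius to $A$ with $\phi(y_i)=y_i^p$; it is finite free. By the Dieudonné–Cartier lemma, there is a ring map $A\to W(A)$ whose ghost components are the $\phi^i$. It sends $y_i$ to the Teichmüller representative $[y_i]$.

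A *perfect tower* $S$ is the perfection of a tower over $k[[y]]$. It is local with residue field $k$, and $W(S)$ is a local $A$-algebra. The *value at the origin* of an element of $W(S)$ is its image in $W(k)$. On $A$, this value is given by setting $y=0$.

Every element of $W(S)$ is uniquely of the form $x=\sum p^i[x_i]$. Call the $x_i$ its *digits*.

**(5.2) Lemma (Transfer).** *Let $S$ be a perfect tower, and $N\ge1$. If a finite system of polynomial equations over $A$ has a solution in $W(S)/p^N$, then it has one in $A'/p^N$ for some finite free $A$-algebra $A'$.*

**Proof.** Say $S$ is the perfection of the tower $B$. Lift the equations of $B$ to get a finite free $A$-algebra $\widetilde B$ with $\widetilde B/p=B$.

The ring $W(S)/p^N=W_N(S)$ is the direct limit of copies of $W_N(B)$ under Frobenius, and $A$ acts on the $r$-th copy through $\phi^r$. So the system has a solution in some copy, say the $r$-th.

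The last ghost component of $W_N(\widetilde B)$ is $(b_i)\mapsto\sum p^ib_i^{p^{N-1-i}}$. Modulo $p^N$, it depends only on the $b_i$ modulo $p$. So it induces a ring map $W_N(B)\to\widetilde B/p^N$, which restricts to $\phi^{N-1}$ on $A$. Take $A':=\widetilde B$, with $A$ acting through $\phi^{N-1+r}$. ∎

**(5.3) (*Points*).** Let $S$ be a perfect ring, and $\pi\in S$. Set $\xi:=p-[\pi]$. A *point* is a map $S\to O$, where $O$ is a perfect valuation ring, complete for a real valuation $v$, such that $0<v(\pi)\le\infty$.

We use the following standard fact: $W(O)/(\xi)$ is a complete valuation ring, and the quotient map $\theta$ satisfies $v(\theta[a])=v(a)$ for all $a\in O$. If $\pi\ne0$ in $O$, see [7, §1.4]. If $\pi=0$ in $O$, then this ring is just $O$.

For $x\in W(S)$, set $\tilde v(x):=\inf v(x_i)$. The homogeneity of the Witt polynomials gives
$$\tilde v(x+x')\ge\min(\tilde v(x),\tilde v(x'))\quad\text{and}\quad\tilde v(xx')\ge\tilde v(x)+\tilde v(x').$$
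Also, $v(\theta x)\ge\tilde v(x)$.

Finally, if $x=[x_0]+px'$, then set $\rho(x):=[x_0]+[\pi]x'$. The operator $\rho$ is functorial in $(S,\pi)$, and $\rho(x)\equiv x$ modulo $\xi$.

**(5.4) Lemma.** *Let $x\in W(S)$ and $N\ge1$.*

*(1) At every point, the three numbers*
$$v\bigl((\rho^Nx)_0\bigr),\qquad\tilde v(\rho^Nx),\qquad v(\theta x)$$
*are either all equal, or all at least $Nv(\pi)$.*

*(2) Assume $S$ is a perfect tower. If $\tilde v(x)\ge(N+1)v(\pi)$ at every point, then $x\in[\pi]^NW(S)$.*

**Proof.** (1) We may work in $W(O)$. Call $x$ *stable* if $v(x_0)=\tilde v(x)$. If so, then $v(\theta x)=v(x_0)$, because $v(\theta p)=v(\pi)>0$.

Write $x=[x_0]+px'$. If $v(x_0)<v(\pi)+\tilde v(x')$, then $\rho x$ is stable. In particular, $\rho$ preserves stability. If instead $v(x_0)\ge v(\pi)+\tilde v(x')$, then $\tilde v(\rho x)\ge v(\pi)+\tilde v(x)$. Hence either $\rho^Nx$ is stable, or $\tilde v(\rho^Nx)\ge Nv(\pi)$. Since $\theta\rho=\theta$, (1) follows.

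(2) Say $S$ is the perfection of the tower $B$. Let $a$ be a digit of $x$; we must show that $a\in\pi^NS$. After raising $a$ and $\pi$ to the same power of $p$, we may assume that they come from $B$.

Every valuation of $B$ with $v(\pi)>0$ extends to a point of $S$. So $a$ is integral over $(\pi^{N+1})$. Hence $a^q\in(\pi^{(N+1)(q-c)})$ for some $c$ and all $q\ge c$. Take $q$ to be a large power of $p$, and extract $q$-th roots. ∎

**(5.5) Proposition (Factorization).** *Let $S$ be a perfect tower.*

*(1) Let $H\in W(S)$ have value $p^e\cdot(\text{unit})$ at the origin, and let $N>e$. Then, over some larger perfect tower, there are nonunits $\pi_1,\dots,\pi_e$ such that*
$$H\equiv(\text{unit})\cdot\textstyle\prod_j(p-[\pi_j])\pmod{p^N}.$$

*(2) Let $\pi\in S$ be a nonunit, let $N\ge1$, and let $F\in W(S)[Z]$ be monic with image $Z^\delta$ in $k[Z]$. Then, over some larger perfect tower, there are nonunits $\alpha_1,\dots,\alpha_\delta$ such that*
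$$F\equiv\textstyle\prod_l(Z-[\alpha_l])\pmod{(\xi,[\pi]^N)}.$$

**Proof.** We begin with an observation. Let $\Phi\in S[Z^{1/p^\infty}]$, and assume that its image in $k[Z^{1/p^\infty}]$ is nonzero and has no constant term. Then $\Phi$ has a nonunit root in a larger perfect tower. Indeed, for some power $q$ of $p$, the element $\Phi^q$ comes from a polynomial over a tower, and Weierstrass preparation gives that polynomial a distinguished factor.

(2) We may assume $\delta\ge1$. Work over $S[Z^{1/p^\infty}]$, and let $\Phi$ be the zeroth digit of $\rho^{N+1}F([Z])$. Modulo $\pi$, it is the reduction of $F$; so its image over $k$ is $Z^\delta$. Adjoin a nonunit root $\alpha$ of $\Phi$.

Then the zeroth digit of $\rho^{N+1}F([\alpha])$ vanishes. So $F([\alpha])\in(\xi,[\pi]^N)$ by the two parts of (5.4). Divide $F$ by $Z-[\alpha]$, and repeat the argument with the quotient.

(1) We may assume $e\ge1$. Work over $S[Z^{1/p^\infty}]$ with $Z$ in the role of $\pi$, and let $\Phi$ be the zeroth digit of $\rho^{N+1}H$. Consider the point given by $S\to k$ and by the completed perfection of $k[[Z]]$. There $v(\theta H)=ev(Z)$. So $v(\Phi)=ev(Z)$ by (5.4)(1). Hence we may adjoin a nonunit root $\pi_1$ of $\Phi$.

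As before, (5.4) shows that $H$ lies in $(p-[\pi_1],[\pi_1]^N)$. This ideal is equal to $(p-[\pi_1],p^N)$. So $H\equiv(p-[\pi_1])H_1$ modulo $p^N$ for some $H_1$. Since $N>e$, the value of $H_1$ at the origin is $p^{e-1}\cdot(\text{unit})$. Induction on $e$ completes the proof. ∎

## 6. Complete regular local rings

**(6.1) Setup.** Let $R$ be a complete regular local ring of dimension $n$ with residue field $k$, where $k$ is as in (5.1). By Cohen's theorem,
$$R=\widetilde R/(g),\quad\text{where }\widetilde R:=V[[x_1,\dots,x_n]],\ \ g=p-f,\ \ f\in(x).$$
If $R$ has characteristic $p$, then $f=0$.

Let $P$ be a prime of height $h$, and $\widetilde P$ its preimage in $\widetilde R$. Set $D:=R/P$ and $d:=n-h$. Covers are formed with this $h$. An ideal and its extensions are denoted by the same letter.

Call a $V$-linear coordinate system $(y_1,\dots,y_d,z_1,\dots,z_h)$ *adapted* if $y$ is a system of parameters of $D$. A general system is adapted. Given one, set $A:=V[[y]]$. Then $D$ is finite over $A$, and a power of $z_i$ lies in $(y)D$. So the Cayley–Hamilton theorem gives distinguished polynomials $F_i\in A[Z]$ with $F_i(z_i)\in\widetilde P$.

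Set $\mathfrak P:=\widetilde P\cap A[z]$. By Weierstrass division, $\mathfrak P$ generates $\widetilde P$, and $A[z]$ maps onto $\widetilde R/\widetilde P^2$. So we may choose generators $\varphi_1,\dots,\varphi_m$ of $\mathfrak P$ with $\varphi_1\equiv g$ modulo $\widetilde P^2$. Then
$$\varphi_1\text{ maps into }P^2,\quad\text{and}\quad\varphi_1|_{y=z=0}=p\cdot(\text{unit}).\tag{6.1.1}$$
The second property is the one that saves an equation.

**(6.2) Lemma.** *Let $A'$ be a finite free $A$-algebra. Let $a$ be an $h$-tuple, $\xi$ an element, and $J'$ an ideal of $A'$, such that*
$$\mathfrak P(a)\subseteq(\xi)+J'\quad\text{and}\quad\xi\in(\varphi_1(a))+J'.$$
*Then $P\subseteq(z-a)+J'+P^T$ in $R\otimes_AA'$ for every $T$.*

**Proof.** Work modulo $(z-a)+J'$. Then $P=\mathfrak P(a)\subseteq(\xi)\subseteq(\varphi_1(a))\subseteq P^2$. Hence $P\subseteq P^T$. ∎

**(6.3) Proposition.** *Assume $p\in P$. Then there is a $K$ such that, for every $T$, the pair $(P,P^T)$ has a cover of type $(K,KT)$ over some finite free $R$-algebra.*

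**Proof.** Fix adapted coordinates, and apply (4.2) to $k[[y]]$ and the reduction of $\mathfrak P$. Let $B'$ be the resulting tower, and $S$ its perfection. Let $\mathfrak r_1,\dots,\mathfrak r_r$ be the minimal primes of $B'$, and $\alpha^{i\nu}$ the tuples belonging to $\mathfrak r_i$.

Choose a finite list of generators of $\mathfrak r_i$ that includes all the $\varphi_l(\alpha^{i\nu})$. Let $J_i\subseteq W(S)$ be generated by their Teichmüller representatives, and set $a^{i\nu}:=[\alpha^{i\nu}]$. Then, for some $C$,
$$\mathfrak P(a^{i\nu})\subseteq(p)+J_i,\qquad p\in(\varphi_1(a^{i\nu}))+J_i,\tag{6.3.1}$$
$$\prod_iJ_i=0,\qquad\Bigl(\prod_\nu(z-a^{i\nu})\Bigr)^C\subseteq(\mathfrak P,J_i,p)\ \text{ in }W(S)[z].\tag{6.3.2}$$
Indeed, the first and last relations follow from (4.2) on reducing modulo $p$. The third holds because $S$ is reduced and $[\,\cdot\,]$ is multiplicative. For the second, write $\varphi_1(a^{i\nu})=[\varphi_1(\alpha^{i\nu})]+pu$. Evaluating at the origin and using (6.1.1), we see that $u$ is a unit.

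Set $N:=rT$. These relations amount to finitely many polynomial equations over $A$. So, by (5.2), they hold modulo $p^N$ for suitable tuples and ideals of a finite free $A$-algebra $A'$. Keep the same names for these. In $R\otimes_AA'$, form the pairs $((z-a^{i\nu}),J_i)$. Since $p^N\in P^T$, Condition (3.1.2) follows from (6.3.1) and (6.2) with $J':=J_i+(p^N)$.

Let $v$ be a valuation; note that $v(p)\ge v(P)$. The first relation of (6.3.2) gives an $i$ with $v(J_i)\ge Tv(P)$. The second then gives a $\nu$ with $C\delta\,v(z-a^{i\nu})\ge v(P)$. So (3.1.1) holds with $U=C\delta T$. Finally, the number of pairs and the number of generators of the $J_i$ are independent of $T$. ∎

**(6.4) (*Primes not containing $p$*).** Assume $p\notin P$; then $d\ge1$. Take general $V$-linear coordinates $(y_2,\dots,y_d,u_0,\dots,u_h)$, so that $p,y_2,\dots,y_d$ is a system of parameters of $D$. Then $D$ is a finite extension of $A_0:=V[[y_2,\dots,y_d]]$. As in (6.1), the ideal $Q:=\widetilde P\cap A_0[u]$ generates $\widetilde P$.

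Apply (4.2) to $A_0$ and $Q$. Denote the tower by $A_0'$ and the degree by $\delta_0$, and denote the tuples belonging to $\mathfrak r$ by $b^{\mathfrak r\nu}$.

Let $O$ be a discrete valuation ring over $A_0'$. Some $\mathfrak r$ vanishes in $O$. For this $\mathfrak r$, and for every $u'\in O^{h+1}$, (4.2) yields
$$\delta_0\max_\nu v(u'-b^{\mathfrak r\nu})\ge v(Q(u')).\tag{6.4.1}$$

**(6.5) Proposition.** *Assume $p\notin P$. Then there are an integer $K$, a finite free $R$-algebra $R'$, and elements $\partial_1,\dots,\partial_n\in R$ with these properties: some power of $p$ lies in $(\partial_1,\dots,\partial_n)$; and, for every $T$, each pair $(\partial_i^{KT}P,\,P^T)$ has a cover of type $(K,KT)$ over $R'$.*

**Proof.** Keep the setup of (6.4). Set $\partial:=\partial g/\partial u_0$, and let $U\ge\delta_0T$. For each $\mathfrak r$ and $\nu$, set $w:=u-b^{\mathfrak r\nu}$, and form these ideals of $R\otimes_{A_0}A_0'$:
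$$E:=(w_1,\dots,w_h)\quad\text{and}\quad J:=\mathfrak r+(w_0^U).$$
By (6.4.1), these pairs satisfy (3.1.1) with $\mathfrak a=P^T$.

Now work modulo $E+\mathfrak r$. Then $P\subseteq(w_0)$. Moreover, $g$ vanishes at both $u$ and $b^{\mathfrak r\nu}$; so Taylor's formula gives $\partial w_0\in(w_0^2)$. Hence $\partial^Uw_0\in(w_0^U)$. Thus $\partial^UP\subseteq E+J$, and the pairs form a cover of $(\partial^UP,P^T)$.

The coordinates were general. So we may choose $n$ such systems whose $u_0$-directions form a basis of $V^n$. Let $\partial_1,\dots,\partial_n$ be the corresponding derivatives, and let $R'$ be the tensor product of the $n$ algebras. The $\partial_i$ generate the same ideal as the $\partial g/\partial x_j$.

Suppose no power of $p$ lies in this ideal. Then $g$ and its partial derivatives lie in a prime $\mathfrak q$ of $\widetilde R$ such that $p\notin\mathfrak q$ and $\dim\widetilde R/\mathfrak q=1$. The ring $\widetilde R/\mathfrak q$ is finite over $V$. So $g$ is congruent to a polynomial modulo $\mathfrak q^2$, and $\mathfrak q$ defines a closed point of affine space over $V[1/p]$, a field of characteristic zero. The polynomial and its partial derivatives vanish at that point. Hence $g\in\mathfrak q^2\widetilde R_{\mathfrak q}$, contrary to the regularity of $R$. ∎

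**(6.6) Lemma.** *Assume $p\notin P$, and fix adapted coordinates. Then there are positive integers $e$ and $\kappa$ with the following property. For every $N$, there is a finite free $A$-algebra $A'$ containing elements $\xi_j$, $h$-tuples $a^{j\sigma}$, and ideals $J_{j\sigma}$ with $m$ generators, for $1\le j\le e$ and $1\le\sigma\le\kappa$, such that*
$$\xi_1\cdots\xi_e\in(\mathfrak P\cap A)A'+(p^N),\tag{6.6.1}$$
$$\mathfrak P(a^{j\sigma})\subseteq(\xi_j,p^N)+J_{j\sigma},\qquad\xi_j\in(\varphi_1(a^{j\sigma}),p^N)+J_{j\sigma},\tag{6.6.2}$$
$$\prod_\sigma J_{j\sigma}\subseteq(\xi_j,p)^N\quad\text{for each }j.\tag{6.6.3}$$

**Proof.** By reason of dimension, the prime $\mathfrak P\cap A$ has height one. So it is principal, say generated by $H$. A power of $p$ lies in $(y)D$; hence the Cayley–Hamilton theorem gives an element of $\mathfrak P\cap A$ outside $(y)$. Therefore, $H|_{y=0}=p^e\cdot(\text{unit})$ for some $e\ge1$.

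Introduce indeterminates $X_{il}$ for $1\le i\le h$ and $1\le l\le\deg F_i$. Let $\sigma$ range over the $\kappa:=\prod\deg F_i$ ways of choosing one $l$ for each $i$, and let $X^\sigma$ be the corresponding tuple. Let $\mathfrak e\subseteq A[X]$ be generated by $H$ and by the coefficients of the polynomials $F_i-\prod_l(Z-X_{il})$.

Every geometric point of $\operatorname{Spec}A/(H)$ lifts to $\operatorname{Spec}D$, and the coordinates $z_i$ of a lift are roots of the $F_i$. Hence every prime containing $\mathfrak e$ contains some $\mathfrak P(X^\sigma)$. So there is a $C\ge1$ such that
$$\Bigl(\prod_\sigma\mathfrak P(X^\sigma)\Bigr)^C\subseteq\mathfrak e.\tag{6.6.4}$$

We may assume $N>e$. Set $N_1:=C(N+1)$. Apply (5.5)(1) to $H$ with precision $N_1$, and set $\xi_j:=p-[\pi_j]$. Then (6.6.1) holds in the Witt ring, and $H\in(\xi_j,[\pi_j]^{N_1})$ for each $j$.

Next apply (5.5)(2), with precision $N_1$, to each $F_i$ and each $\pi_j$ in turn. Let $S$ be the resulting perfect tower. For each $j$, substitute the approximate roots $[\alpha]$ for the $X_{il}$, and let $a^{j\sigma}$ be the value of $X^\sigma$. This substitution carries $\mathfrak e$ into $(\xi_j,[\pi_j]^{N_1})$.

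Let $\rho_j$ be the operator attached to $\pi_j$, and set
$$J_{j\sigma}:=\bigl(\rho_j^{N_1}\varphi_l(a^{j\sigma}) : 1\le l\le m\bigr)\subseteq W(S).$$
The first relation of (6.6.2) is clear. For the second, write
$$\varphi_1(a^{j\sigma})=\rho_j^{N_1}\varphi_1(a^{j\sigma})+u\xi_j.$$
At the origin, the left side is $p\cdot(\text{unit})$ by (6.1.1). There $\pi_j=0$; so the first term on the right vanishes, and $\xi_j=p$. Hence $u$ is a unit, as required.

Consider (6.6.3). Choose an index $l(\sigma)$ for each $\sigma$, and set $x_\sigma:=\varphi_{l(\sigma)}(a^{j\sigma})$. At any point of $(S,\pi_j)$, Relation (6.6.4) gives
$$\sum_\sigma v(\theta x_\sigma)\ge(N_1/C)\,v(\pi_j)=(N+1)v(\pi_j).$$
By (5.4)(1), we have $\tilde v(\rho_j^{N_1}x_\sigma)\ge\min\bigl(v(\theta x_\sigma),N_1v(\pi_j)\bigr)$. Hence
$$\tilde v\Bigl(\prod_\sigma\rho_j^{N_1}x_\sigma\Bigr)\ge(N+1)v(\pi_j).$$
By (5.4)(2), this product is a multiple of $[\pi_j]^N$, which lies in $(\xi_j,p)^N$.

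Thus all the relations hold in $W(S)$. They amount to finitely many polynomial equations over $A$, and each right side contains $p^N$. So (5.2) transfers them to a finite free $A$-algebra. ∎

**(6.7) Proposition.** *Assume $p\notin P$. Then there is a $K$ such that, for all $T$ and $N_0$, the pair $(P,\,P^T+(p^{N_0}))$ has a cover of type $(K,KT)$ over some finite free $R$-algebra.*

**Proof.** Keep the setup of (6.4). Choose $h\delta_0^2+1$ general linear forms $\ell$ in $u$ with coefficients in $V$. Then any $h+1$ of them form a basis. Moreover, each $\ell$ gives an adapted system: take $y_1:=\ell(u)$, keep $y_2,\dots,y_d$, and let $z$ complete $\ell$ to a basis of the linear forms in $u$.

Let $e$ and $\kappa$ be the largest of the constants that (6.6) attaches to these systems. Set $N:=\kappa\max(eT,N_0)$, and apply (6.6) to each system. Let $R'$ be the tensor product over $R$ of $R\otimes_{A_0}A_0'$ and all the algebras $R\otimes_AA'$.

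In $R'$, form the pairs $((z-a^{j\sigma}),J_{j\sigma})$ for all $\ell$, $j$ and $\sigma$. Their number, and the number of their generators, are independent of $T$ and $N_0$. Set $\mathfrak a:=P^T+(p^{N_0})$. Then (3.1.2) follows from (6.6.2) and (6.2).

We now prove (3.1.1) with $U:=e\delta_0T$. Let $R'\to O$ be a valuation, and set $\mu:=v(\mathfrak a)/T$. Then
$$v(P)\ge\mu\quad\text{and}\quad N_0v(p)\ge T\mu.$$
Take $\mathfrak r$ as in (6.4.1), and let $b^\nu$ be the image of $b^{\mathfrak r\nu}$ in $O^{h+1}$.

First we choose $\ell$. For any nonzero $c\in O^{h+1}$, at most $h$ of our forms satisfy $v(\ell(c))>v(c)$. So some $\ell$ satisfies
$$v\bigl(\ell(b^\nu-b^{\nu'})\bigr)=v(b^\nu-b^{\nu'})\quad\text{for all }\nu,\nu'.\tag{6.7.1}$$
From now on, use the system belonging to this $\ell$.

Next we choose $j$ and $\sigma$. By (6.6.1), there is a $j$ with $v(\xi_j)\ge\mu/e$. By (6.6.3) and the choice of $N$, there is then a $\sigma$ with
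$$v(J_{j\sigma})\ge(N/\kappa)\min\bigl(\mu/e,\,v(p)\bigr)\ge T\mu=v(\mathfrak a).$$
By (6.6.2), it follows that $v(\mathfrak P(a^{j\sigma}))\ge\mu/e$.

It remains to show that $a^{j\sigma}$ is close to $z$. Let $u'\in O^{h+1}$ be the point with $\ell(u')=\ell(u)$ and with $z$-coordinates $a^{j\sigma}$. Since $Q\subseteq\mathfrak P$, both $v(Q(u))$ and $v(Q(u'))$ are at least $\mu/e$. So (6.4.1) gives indices $\nu$ and $\nu'$ with
$$v(u-b^\nu)\ge\mu/e\delta_0\quad\text{and}\quad v(u'-b^{\nu'})\ge\mu/e\delta_0.$$
Since $\ell(u)=\ell(u')$, the same lower bound holds for $v(\ell(b^\nu-b^{\nu'}))$. By (6.7.1), it holds for $v(b^\nu-b^{\nu'})$, and so for $v(u-u')$. Thus $Uv(z-a^{j\sigma})\ge T\mu=v(\mathfrak a)$, and (3.1.1) holds. ∎

## 7. Size and height

**(7.1) Theorem.** *Let $I$ be a proper ideal of a regular Noetherian ring $R$. Then $\operatorname{size}(I)$ is the largest height of a minimal prime of $I$.*

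**Proof.** Let $P$ be a minimal prime of $I$. Then
$$\operatorname{length}(R_P/I^tR_P)\le L_I(R/I^t)\operatorname{length}(R_P/IR_P).$$
So $\operatorname{size}(I)\ge\operatorname{ht}P$. By (2.2)(2), it remains to prove that a prime $P$ of height $h$ has size at most $h$.

We use two theorems of Popescu.

(i) An excellent Henselian local ring has the approximation property. In particular, a finite system of polynomial equations over it has a solution if it has one in the completion [9].

(ii) Every regular local ring is a filtered direct limit of regular local rings essentially of finite type over $\mathbf Z$ [10].

*First assume that $R$ is of finite type over $\mathbf Z$.* Fix $\varepsilon>0$ and a maximal ideal $\mathfrak m$. By (2.4) and quasi-compactness, it suffices to find $u\notin\mathfrak m$ with $\operatorname{size}(PR_u)\le h+\varepsilon$. We may assume $P\subseteq\mathfrak m$.

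Let $R^{sh}$ be the strict Henselization at $\mathfrak m$. It is excellent. Its completion $\widehat R$ is as in (6.1), because $R/\mathfrak m$ is finite. Let $n$ be its dimension, and let $P_1,\dots,P_r$ be the minimal primes of $P\widehat R$. By flatness, they have height $h$. Also, for some $c$,
$$P\subseteq P_i\quad\text{and}\quad(P_1\cdots P_r)^c\subseteq P\widehat R.\tag{7.1.1}$$

Choose a $K$ that serves in (6.3), (6.5) and (6.7) for all the $P_i$. Take $T$ and $N$ from (3.3). We claim that each $P_i$ satisfies the hypothesis of (3.3) over some finite free $\widehat R$-algebra.

If $p\in P_i$, take all the $\Delta_j$ to be zero, and use (6.3). If not, take $\Delta_j:=\partial_j^{KT}$. Then (6.5) covers the pairs $(\Delta_jP_i,P_i^T)$. Moreover, $p^{N_0}\in(\Delta_1^N,\dots,\Delta_n^N)$ for some $N_0$; so (6.7) covers the remaining pair. Passing to a tensor product proves the claim.

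All these data can be described by finitely many polynomial equations over $R$. The unknowns are the generators of the $P_i$, the structure constants of the algebras, the coordinates of the $\Delta_j$ and of the generators of the covers, and the coefficients that express (7.1.1), (3.1.2) and the equations of integral dependence for (3.1.1).

By (i), such data exist over $R^{sh}$. So they exist over an étale $R$-algebra $R_1$ with a prime above $\mathfrak m$. The new $P_i$ need not be prime, but neither (3.3) nor (2.2) requires them to be. Hence (3.3), (2.4) and (2.2)(2) yield $\operatorname{size}(PR_1)\le h+\varepsilon$.

After localizing, we may assume that $R_1$ is standard étale over some $R_u$ with $u\notin\mathfrak m$, and that $\operatorname{Spec}R_1\to\operatorname{Spec}R_u$ is surjective. Then $R_1$ is a finite free $R_u$-algebra with one element inverted. So (2.4) gives $\operatorname{size}(PR_u)\le h+\varepsilon$.

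*Now let $R$ be arbitrary.* Fix a maximal ideal $\mathfrak m\supseteq P$. As $R_P$ is regular, there are generators $f_1,\dots,f_m$ of $P$ and an element $a\notin P$ such that $af_j\in(f_1,\dots,f_h)$ for all $j$.

By (ii), and by the openness of the regular locus in finite type, these elements and relations come from a regular $\mathbf Z$-algebra $B$ of finite type, through a map $B\to R_{\mathfrak m}$. Let $Q$ be a minimal prime of $(f_1,\dots,f_m)B$ inside the preimage of $PR_{\mathfrak m}$. Since $a\notin Q$, the prime $Q$ is minimal over $(f_1,\dots,f_h)B$. So $\operatorname{ht}Q\le h$, and therefore $\operatorname{size}(Q)\le h$ by the first case.

Clearly $QR_{\mathfrak m}=PR_{\mathfrak m}$. So, for a suitable $u\notin\mathfrak m$, the map from $B$ factors through $R_u$, and $QR_u=PR_u$. Hence $\operatorname{size}(PR_u)\le h$ by (2.1)(c). Finally, (2.4) gives $\operatorname{size}(P)\le h$. ∎

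**(7.2) Corollary.** *Let $I$ be a proper ideal of a regular Noetherian ring $R$, and let $h$ be the largest height of a minimal prime of $I$.*

*(1) For every $\varepsilon>0$, there is a $C$ such that, for every $R$-module $M$ and every $t\ge1$,*
$$\operatorname{length}(M/I^tM)\le Ct^{h+\varepsilon}\operatorname{length}(M/IM).$$

*(2) The size of $I$ is attained in the localization at some maximal ideal. If $R$ is local, then the size is unchanged by completion.*

**Proof.** For (1), tensor a shortest filtration of $R/I^t$ with $M$. Each factor contributes a quotient of $M/IM$. For (2), note that the corresponding assertions hold for $h$. ∎

**(7.3) (*Relation to earlier work*).** Quasilength and its first properties are due to Hochster and Huneke [4]. The conjecture, the question about nonlocal rings, and the case of primes of dimension one are in [6, Conj. 4.2 and Thm. 3.16]. That paper also asks whether size is preserved by localization and by completion; (7.2)(2) answers these questions for regular rings only. We do not decide whether the $\varepsilon$ in (7.2)(1) can be dropped.

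If $M$ is finitely generated and $M/IM$ has finite length, then (7.2)(1) bounds the degree of its Hilbert–Samuel polynomial by $h$. Over a local ring, this is Serre's dimension inequality [12]. The plan of treating a ramified ring by lifting to an unramified one goes back to Grothendieck, and Hochster showed that modules need not lift exactly [3].

The operator $\rho$ and Lemma (5.4)(1) are due to Kedlaya and to Kedlaya and Liu [7], [8, §3.3]. The lemma is a form of Scholze's approximation lemma [11, Cor. 6.7]; we included its proof to have exactly the statement needed. Proposition (5.5)(1) is an approximate version, over a ring, of the factorization of primitive elements by Fargues and Fontaine [2]. Proposition (5.5)(2) is a finite-precision relative of André's flatness lemma [1]. What is added here is their use to produce finite free extensions that carry a bounded number of approximate sections, together with the criterion (3.3), which turns such approximations into the exact value of the size.
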